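# A short proof that pseudoloose cardinality quantifiers express uniform TC⁰

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hella, Kontinen and Luosto proved that first-order logic with order and the quantifier "the number of $x$ such that … belongs to $S$" expresses all of uniform $\mathrm{TC}^0$ whenever $S$ is *pseudoloose*. Their proof relies on Luosto's classification of the quantifiers that define equicardinality, and on an iterative extension of partial multiplications. We give a short, self-contained proof that uses neither. With one further lemma, the method also settles two cases they left open: the primes and the powers of two.

## 1. Introduction

Structures are finite and ordered, with universe $[n]=\{0,\dots,n-1\}$. For $S\subseteq\mathbb N$, the formula $\mathsf C_S x\,\varphi(x)$ says that the number of elements satisfying $\varphi$ belongs to $S$. The logic $\mathrm{FO}_\le(\mathsf C_S)$ is first-order logic with order and this quantifier.

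Barrington, Immerman and Straubing [1] showed that the languages in DLOGTIME-uniform $\mathrm{TC}^0$ are exactly those definable in $\mathrm{FO}_{+,\times}(\mathsf{Maj})$. This is first-order logic with the graphs of addition and multiplication on $[n]$ and the quantifier "for more than half of all $x$".

Let $\chi$ be the characteristic function of $S$. A binary word $w$ *occurs at* $m$ if $\chi(m+i)=w_i$ for all $i<|w|$. Call $m$ a *$(w,t)$-marker* if $w$ occurs at $m$ but at none of $m+1,\dots,m+t-1$. The following is Definition 3.3 of [4] with its notation unfolded.

**Definition.** The set $S$ is *pseudoloose* if there is $\varepsilon>0$ such that, for every sufficiently large $n$, there are a word $w$ and an integer $t$ with
$$|w|\le n^{1-\varepsilon},\qquad n^{\varepsilon}\le t\le n^{1-\varepsilon},$$
for which at least $\varepsilon n/t$ of the $(w,t)$-markers $m$ satisfy $m+t<n$.

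**Theorem A** (Hella, Kontinen and Luosto [4, Theorem 3.7]). *If $S$ is pseudoloose, then $\mathrm{FO}_\le(\mathsf C_S)$ is at least as expressive as $\mathrm{FO}_{+,\times}(\mathsf{Maj})$. In particular, it defines every language in DLOGTIME-uniform $\mathrm{TC}^0$.*

### The previous proof

The only earlier proof I know of is the one in [4]. It has three parts.

1. Equicardinality, $|A|=|B|$, is obtained from the main theorem of Luosto [6]. That theorem characterizes its definability through two functions measuring the periodicity of $S$. Estimates for these functions verify its hypothesis [4, Lemmas 3.4 and 3.5, Proposition 3.6].
2. Some products are obtained as sizes of unions of disjoint intervals.
3. This partial multiplication is completed by iterating an extension operator. A control function tracks the domain through the iteration [4, Lemma 3.1, Proposition 3.2].

### What is new

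We keep part 2 and replace the other two.

* **Luosto's theorem and the periodicity estimates are eliminated.** A natural number is determined by its class under an equivalence relation and its rank within that class. For a suitable relation, $\mathsf C_S$ can compare the classes of two cardinalities, and the rank of $|X|$ is the size of a much smaller definable subset of $X$. A bounded recursion then gives an explicit formula for equicardinality (Lemma 1).
* **The extension operator and its control function are eliminated.** Part 2 gives all products in a rectangle of area at least $n$. One schoolbook multiplication, with the shorter side as base, gives all the others (Lemma 2).

Sections 2–4 contain the whole proof. It uses no outside result except [1], which serves only to restate the conclusion in terms of circuits.

Section 6, which is not needed for Theorem A, answers two questions from the conclusion of [4].

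**Theorem B.** *If $S$ is the set of primes or the set of powers of two, then $\mathrm{FO}_\le(\mathsf C_S)$ is equivalent to $\mathrm{FO}_{+,\times}(\mathsf{Maj})$.*

**Credit for ideas.** Bès [2] compares two cardinalities by adding the same padding to both sets, in weak monadic second-order logic. Our rank operation generalizes the familiar device of counting modulo $d^2$ by keeping every $d$-th element. Lynch [7] used digits to lift multiplication from numbers below $\sqrt n$ to all of $[n]$; see also [9]. The authors of [4] themselves remark that easier extension methods than theirs exist. The statement of Lemma 1 is a special case of Luosto's theorem, and the contribution here is its direct proof.

### Conventions

"Definable" means definable by a formula of $\mathrm{FO}_\le(\mathsf C_S)$ that does not depend on $n$. It suffices to define equicardinality and multiplication for large $n$, since finitely many sizes can be handled by a first-order list of cases.

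Intervals consist of integers, and $X_{<z}=\{x\in X:x<z\}$. An integer $d\ge1$ is a *period of $\chi$ on an interval* if $\chi(x)=\chi(x+d)$ whenever $x$ and $x+d$ both lie in that interval.

## 2. Equicardinality

**Lemma 1.** *Suppose that, for some integer $k\ge2$ and all large $N$,*
$$\chi\text{ has no period }d\le N^{1/k}\text{ on }[N,kN).\tag{$*$}$$
*Then $|A|=|B|$ is definable, for unary predicates $A$ and $B$.*

*Proof.* Put $R=[n]\setminus(A\cup B)$, and define an equivalence relation on $\mathbb N$ by
$$a\sim b\iff \chi(a+i)=\chi(b+i)\text{ for all }0\le i<|R|.$$
For $X,Y\subseteq A\cup B$, the statement $|X|\sim|Y|$ is expressed with $\mathsf C_S$ as
$$\forall z\in R\ \bigl(\,|X\cup R_{<z}|\in S\ \leftrightarrow\ |Y\cup R_{<z}|\in S\,\bigr).$$
So from $X$ we can define the subset
$$X'=\{x\in X:\ |X_{<x}|\sim|X|\}.$$

As $x$ runs through $X$, the number $|X_{<x}|$ runs through $0,\dots,|X|-1$. Hence $|X'|$ is the number of $j<|X|$ with $j\sim|X|$, that is, the rank of $|X|$ in its class. A number is determined by its class and its rank, so
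$$|X|=|Y|\iff |X|\sim|Y|\ \text{ and }\ |X'|=|Y'|.\tag{1}$$

Put $X^{(0)}=X$ and $X^{(i+1)}=(X^{(i)})'$, keeping $R$ fixed. Let $\mathrm{Eq}(A,B)$ be the formula
$$\bigwedge_{i<k}|A^{(i)}|\sim|B^{(i)}|\quad\wedge\quad A^{(k)}=B^{(k)}=\varnothing.$$
By (1), $\mathrm{Eq}(A,B)$ holds exactly when $|A|=|B|$ and $A^{(k)}=\varnothing$. In particular, it never accepts sets of different sizes.

We claim that it accepts whenever $|A|=|B|\le N$, where $N=\lfloor n/(k+2)\rfloor$. In that case $|R|\ge kN$. If $a<b\le N$ and $a\sim b$, then
$$\chi(x)=\chi(x+b-a)\quad\text{for all }x\in[a,a+|R|)\supseteq[N,kN).$$
By $(*)$, this forces $b-a\ge D:=\lfloor N^{1/k}\rfloor+1$. So the members of a class in $[0,N]$ are at least $D$ apart, and $|X'|\le|X|/D$ for every $X\subseteq A$. Thus $|A^{(k)}|\le N/D^k<1$, which proves the claim.

Finally, $n\le(k+3)N$ for large $n$. So arbitrary sets $A,B$ have the same size if and only if each can be cut into $k+3$ consecutive, possibly empty, pieces such that $\mathrm{Eq}(A_j,B_j)$ holds for each pair of corresponding pieces. We express this by quantifying over the cut points. ∎

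Equicardinality gives counting, addition (an observation of Härtig) and majority:
$$\begin{aligned}
|X|=y&\iff |X|=|[0,y)|,\\
x+y=z&\iff x\le z\ \wedge\ |[x,z)|=|[0,y)|,\\
|X|>n/2&\iff \exists z\in X\ \ |X_{<z}|=|[n]\setminus X|.
\end{aligned}\tag{2}$$

## 3. Multiplication

Call $P\subseteq[n]$ *$t$-spaced* if the intervals $[m,m+t)$, for $m\in P$, are disjoint subsets of $[n]$.

**Lemma 2.** *Suppose that equicardinality is definable. Suppose also that, for a fixed integer $k$ and all large $n$, a fixed formula with suitable parameters defines a $t$-spaced set $P\subseteq[n]$ with*
$$n^{1/k}\le t\le n^{1-1/k},\qquad t\,|P|\ge n/k.$$
*Then multiplication is definable, without parameters.*

*Proof.* **Step 1: a rectangle of products.** For $a\le t$ and $b\le|P|$,
$$ab=\Bigl|\,\bigcup\{[m,m+a):\ m\in P,\ |P_{<m}|<b\}\Bigr|.$$
By (2), this defines $ab=c$ in that range, with parameters. Splitting $a$ or $b$ into a fixed number of summands enlarges its range by any constant factor. In particular, $ab=c$ is definable for $a\le t$ and $b\le u:=k|P|$. Note that $tu\ge n$.

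**Step 2: schoolbook multiplication.** Let $q=\min(t,u)$. Since $u\ge n/t\ge n^{1/k}$, we have $q^k\ge n$. The rectangle provides two operations:

* multiplying two numbers smaller than $q$;
* multiplying any $v$ by $q$ when $qv<n$, because then $v<n/q\le\max(t,u)$.

For $x,y,z\in[n]$, we have $xy=z$ if and only if there are digits $x_0,\dots,x_{k-1},y_0,\dots,y_{k-1}<q$ such that
$$x=\sum_{i<k}x_iq^i,\qquad y=\sum_{j<k}y_jq^j,\qquad z=\sum_{i,j<k}(x_iy_j)\,q^{i+j}.$$
Read multiplication by $q^i$ as $i$ successive multiplications by $q$. These equations then use only addition and the two operations above, a bounded number of times. When they hold, every intermediate value is at most $\max(x,y,z)<n$. We therefore have a formula $\mu(x,y,z;\bar p)$ that defines multiplication on $[n]$ for some choice of the parameters $\bar p$.

**Step 3: removing the parameters.** Call $\bar p$ *good* if, for all $x,z$ and all $y>0$,
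$$\mu(x,0,z;\bar p)\leftrightarrow z=0,\qquad
\mu(x,y,z;\bar p)\leftrightarrow\exists v\,\bigl(\mu(x,y-1,v;\bar p)\wedge v+x=z\bigr).$$
Goodness is definable. By induction on $y$, it holds exactly when $\mu(\cdot,\cdot,\cdot\,;\bar p)$ is multiplication on $[n]$. So the required formula is $\exists\bar p\,(\bar p\text{ is good}\wedge\mu(x,y,z;\bar p))$. ∎

## 4. Proof of Theorem A

Let $\varepsilon$ witness that $S$ is pseudoloose, and fix an integer $k\ge3/\varepsilon$. For large $n$, take $w$ and $t$ as in the definition. Let $P$ be the set of $(w,t)$-markers $m$ with $m+t+|w|<n$.

Distinct markers are at least $t$ apart. So $P$ is $t$-spaced, and an interval of length $h$ contains at most $h/t+1$ markers. In particular, $P$ omits at most $|w|/t+1$ of the markers counted in the definition. For large $n$ this gives
$$t\,|P|\ \ge\ \varepsilon n-|w|-t\ \ge\ 2n/k.\tag{3}$$

*Equicardinality.* Given a large $N$, apply (3) with $n=kN$. Since $t<N$, we get $|P|\ge2N/t>N/t+1$. Hence some $m\in P$ is at least $N$, and then $[m,m+t+|w|)\subseteq[N,kN)$. A period $d<t$ on $[N,kN)$ would make $w$ occur at $m+d$, which is impossible because $m$ is a marker. As $t\ge n^\varepsilon>N^{1/k}$, condition $(*)$ holds. By Lemma 1 and (2), equicardinality, addition and majority are definable.

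*Multiplication.* The predicate $x\in S$ is defined by $\mathsf C_S y\,(y<x)$. Take as parameters $t$, $|w|$ and one element $p\in P$. For $x+|w|<n$, the word $w$ occurs at $x$ if and only if
$$\forall i<|w|\ \ (x+i\in S\leftrightarrow p+i\in S).$$
So a fixed formula defines $P$ from these parameters. By (3) and $1/k<\varepsilon$, Lemma 2 applies, and multiplication is definable.

Substituting these definitions translates every formula of $\mathrm{FO}_{+,\times}(\mathsf{Maj})$ into $\mathrm{FO}_\le(\mathsf C_S)$. ∎

## 5. The standard consequences

For completeness, we recover the principal applications given in [4].

**Polynomials and real powers.** Let $S=\{s_j:j\in\mathbb N\}$, where $s_j$ is either a polynomial in $j$ of degree $r\ge2$ with coefficients in $\mathbb N$, or $\lfloor j^r\rfloor$ for a real $r>1$. Then $s_j=(c+o(1))j^r$ for some $c>0$, and $s_{j+1}-s_j=\Theta(j^{r-1})$.

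So $[n/4,n/2]$ contains $\Theta(n^{1/r})$ elements of $S$, each followed by a gap of length $\Theta(n^{1-1/r})$. Take $w=1$ and let $t$ be the least of these gaps. This gives $\Omega(n/t)$ markers, so $S$ is pseudoloose and Theorem A applies. In the polynomial case, $\mathsf C_S$ is itself definable from counting and arithmetic, so the logic captures exactly uniform $\mathrm{TC}^0$.

**Regular closure.** Consider a logic that has order and a built-in pseudoloose predicate $S$, and is closed under first-order operations, substitution and relativization, in the sense of [4, Section 4]. Relativizing "the last element satisfies $S$" to a nonempty set $X$ expresses $|X|\in S+1$.

The set $S+1$ is pseudoloose, because shifting the markers by one loses at most one of them. So the logic contains uniform $\mathrm{TC}^0$. Taking $S$ to be the squares shows that the regular closure of uniform $\mathrm{AC}^0$ contains uniform $\mathrm{TC}^0$.

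## 6. Primes and powers of two

To prove Theorem B we keep Lemma 1 and Steps 1 and 3 of Lemma 2, and replace digits by residues. By Step 3, parameters may be used freely. Put $\ell=\lceil\log_2n\rceil$, and assume throughout that $n$ is large.

**Lemma 3.** *Let $\sqrt n\le M\le n$. From addition and the relation $ab=c$ restricted to $a\le2\ell+1$ and $b\le M/\ell$, one can define multiplication on $[M]$ in first-order logic with parameters.*

*Proof.* Let $\ell<d\le2\ell+1$. The given products define $x\bmod d$ for all $x<M$. They also define the product of two such residues, which is again smaller than $M$. So $xy\equiv z\pmod d$ is definable for $x,y,z<M$, uniformly in $d$.

Let $L$ be the least common multiple of these $d$. As in [8], the number
$$L\int_0^1 v^\ell(1-v)^\ell\,dv=\sum_{i=0}^{\ell}(-1)^i\binom{\ell}{i}\frac{L}{\ell+i+1}$$
is a positive integer and is at most $L\,4^{-\ell}$. Hence $L\ge4^\ell\ge n^2>|xy-z|$. So $xy=z$ if and only if all the congruences hold. ∎

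*Proof of Theorem B.* Both quantifiers are definable from counting and arithmetic, since being a prime or a power of two is a condition on divisors. For the converse we define equicardinality and multiplication.

**Primes.** Let $d\le N^{1/3}$, and take a prime $p\in[N,2N]$ by Bertrand's postulate. The numbers $p,p+d,\dots,p+d^2$ lie in $[N,3N)$. One of them is divisible by $d+1$ and hence composite. So $(*)$ holds with $k=3$, and Lemma 1 applies.

We use two classical estimates. By Chebyshev's bound, there are $\Omega(n/\log n)$ primes up to $n/2$. By the upper-bound sieve [3, Theorem 3.11], the number of primes $p\le n$ with $p+h$ prime is
$$O\!\left(\frac{h}{\varphi(h)}\cdot\frac{n}{\log^2n}\right)$$
uniformly in $h\ge1$, where $\varphi$ is Euler's function.

Take $t=\lfloor c\log n\rfloor$ for a small constant $c>0$. Since $\sum_{h<t}h/\varphi(h)=O(t)$, at most half of the primes up to $n/2$ are followed by another prime at distance less than $t$. The others form a definable $t$-spaced set of size $\Omega(n/\log n)$. Step 1 of Lemma 2, with constant-factor enlargement, supplies the products needed in Lemma 3 for $M=n$.

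**Powers of two.** There is a power of two $m\in[N,2N)$, and $m+d$ is not a power of two for $1\le d<N$. So $(*)$ again holds with $k=3$, and Lemma 1 applies.

Put $M=\lceil\sqrt n\,\rceil$. The powers of two in $[M,n/2]$ form an $M$-spaced set of size $\Omega(\log n)$. Step 1 of Lemma 2 and Lemma 3 therefore define multiplication on $[M]$.

Let $\mathrm{BIT}(x,j)$ say that bit $j$ of $x$ is $1$. On ordered initial segments of $\mathbb N$, the relation $\mathrm{BIT}$ and the pair $+,\times$ are first-order definable from each other [5, Theorem 1.17]. So we have $\mathrm{BIT}$ on $[M]$. We can thus quantify over all sets $J\subseteq[\ell]$, coding each by three numbers below $M$.

The definable function $\lambda(y)=|S\cap[0,y]|$ takes each value $j$ with $1\le j<\ell$ at exactly $2^{j-1}$ points of $[n]$. Hence
$$\sum_{j\in J}2^j=|J\cap\{0\}|+2\,\bigl|\{y\in[n]:\ y\ge1,\ \lambda(y)\in J\}\bigr|.$$
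So "$x=\sum_{j\in J}2^j$" is definable for all $x\in[n]$. Quantifying over $J$ defines $\mathrm{BIT}$ on $[n]$, and therefore multiplication. ∎
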